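# Necessary and sufficient conditions for uniqueness in the Hamilton–Jacobi equations of the calculus of variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Maso and Frankowska proved that the value function of an autonomous Bolza problem is the only nonnegative continuous viscosity solution satisfying two conditions on its contingent derivatives. We remove both conditions and determine exactly when uniqueness holds, also for time-dependent Lagrangians and solutions of arbitrary growth. There are precisely two obstructions: a Lavrentiev gap, and a minimizer arriving from infinity in finite time. We also obtain explicit sharp criteria. The condition $\partial_tL\le C(1+L)^2$ excludes the gap, and the exponent $2$ is optimal. The admissible lower bounds on solutions are characterized by an Osgood integral.

## 1. The problem and earlier results

Unless stated otherwise, we assume:

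**(L)** $L:[0,\infty)\times\mathbb R^n\times\mathbb R^n\to[0,\infty)$ is continuous and convex in its last variable $u$, and $L(t,x,u)/|u|\to\infty$ as $|u|\to\infty$, locally uniformly in $(t,x)$.

The Hamiltonian $H(t,x,p)=\sup_u\{p\cdot u-L(t,x,u)\}$ is then continuous. Let $0\le a<b\le\infty$, let $Q=(a,b)\times\mathbb R^n$, and let $\varphi:\mathbb R^n\to(-\infty,\infty]$ be lower semicontinuous (lsc). We study
$$
W_t+H(t,x,W_x)=0\ \text{ in }Q,\qquad \liminf_{t\downarrow a,\ y\to x}W(t,y)=\varphi(x)\ \text{ for all }x. \tag{CP}
$$

Write $\partial_\pm$ for the super- and subdifferential, and $W^*,W_*$ for the upper and lower semicontinuous envelopes. A *supersolution* is an lsc function with $p_t+H(t,x,p)\ge0$ for all $(p_t,p)\in\partial_-W(t,x)$. There are two standard notions of solution of (CP). Both include the initial condition.

* A *solution* is an lsc function $W:Q\to(-\infty,\infty]$ with $p_t+H=0$ on $\partial_-W$. This notion is due to Barron–Jensen and Frankowska [4, 11].
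* A *viscosity solution* is a locally bounded upper semicontinuous (usc) function $U$ such that $p_t+H\le0$ on $\partial_+U$ and $U_*$ is a supersolution.

Lemma 3 shows that the two notions correspond through $W=U_*$. In particular, every continuous viscosity solution is a solution. We extend solutions by $W(a,\cdot)=\varphi$, which keeps them lsc.

Put $L[\gamma](r)=L(r,\gamma(r),\gamma'(r))$. Let $A(s,y;t,x)$ be the infimum of the action $\int_s^tL[\gamma]$ over absolutely continuous curves with $\gamma(s)=y$ and $\gamma(t)=x$. Let $A_{\rm Lip}$ be the infimum over Lipschitz curves. The value function is
$$V(t,x)=\inf_y\{\varphi(y)+A(a,y;t,x)\}.$$
The sign convention of [8, 9] is recovered by replacing $u$ with $-u$.

**The Dal Maso–Frankowska theorem** [9, Theorems 1.2 and 1.4]. Let $L$ be autonomous and superlinear uniformly in $x$. Let $W\ge0$ be a continuous viscosity solution, or a solution, of (CP). Then $W=V$, provided that wherever $W$ is finite in $Q$ its contingent derivative satisfies
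$$
D_\uparrow W(t,x)(0,0)=0,\qquad D_\uparrow W(t,x)(-1,u)<\infty\ \text{ for some }u. \tag{D}
$$
The locally Lipschitz case is in [8]. The strongest related results known to me are the following.

* Ishii [13] proved comparison theorems in $\mathbb R^n$ for continuous, convex, coercive, autonomous Hamiltonians, under conditions at infinity. Ishii, Wang, Wang and Yan [14] proved uniqueness of lsc solutions for such Hamiltonians on closed manifolds, without (D).
* Fathi [10] proved that every continuous viscosity solution equals $V$, with no growth condition. His Hamiltonians are autonomous, $C^2$ and Tonelli, with bounds uniform in $x$, on a complete manifold. Strömberg [19] also gave sufficient conditions for all continuous solutions of an autonomous equation to be action functions.
* Galbraith [12] treated time-dependent problems under a Lipschitz-type condition in $(t,x)$. Da Lio and Ley [7] proved uniqueness in classes of polynomial growth.
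* Misztela [17] gave an example of nonuniqueness with a locally Lipschitz convex Hamiltonian of linear growth.

These works give sufficient conditions or counterexamples. Several cover settings outside (L), such as manifolds or extended-valued Lagrangians, for which we do not prove uniqueness here.

## 2. New results

The following condition says that there is no Lavrentiev gap if one may arrive slightly late.

**(G)** For all $0\le s<t$ and $x,y\in\mathbb R^n$,
$$\liminf_{\varepsilon\downarrow0}A_{\rm Lip}(s,y;t+\varepsilon,x)\le A(s,y;t,x).$$

An *exploding curve* is a locally absolutely continuous $\gamma:(c,d]\to\mathbb R^n$, with $0\le c<d<\infty$, such that $|\gamma(s)|\to\infty$ as $s\downarrow c$. It is *minimizing* if $\int_s^dL[\gamma]=A(s,\gamma(s);d,\gamma(d))$ for all $s\in(c,d)$.

**Theorem 1 (characterization of uniqueness).** *Under (L), the following are equivalent.*

1. *For all $a,b,\varphi$, problem (CP) has at most one solution.*
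2. *For all $a,b,\varphi$, every solution of (CP) equals $V$.*
3. *Condition (G) holds and no exploding curve is minimizing.*

*The equivalence also holds if 1 and 2 are restricted to solutions bounded below and 3 is replaced by: (G) holds and no exploding curve has finite action.*

The next three theorems make these conditions explicit. None requires more than continuity in $x$.

**Theorem 2 (sharp time dependence).** *Suppose that for every $R$ there is $C$ such that, for $t,t'\in[0,R]$, $|x|\le R$ and all $u$,*
$$
L(t',x,u)\le C\bigl(1+L(t,x,u)\bigr)\quad\text{whenever}\quad 0\le t'-t\le\frac1{C(1+L(t,x,u))}. \tag{T}
$$
*Then (G) holds. In particular, (G) holds if $L$ is locally Lipschitz in $t$ and*
$$\partial_tL\le C(1+L)^2\quad\text{locally uniformly in }(t,x).$$

*The exponent $2$ is optimal. For every $\varepsilon>0$ there is $L\ge|u|^2$ satisfying (L), with $n=1$ and $|\partial_tL|\le L^{2+\varepsilon}$, for which some problem (CP) has two nonnegative continuous viscosity solutions.*

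Condition (T) holds whenever $L$ is autonomous or nonincreasing in $t$.

Now let $\theta:[0,\infty)\to[0,\infty)$ be convex, with $\theta(0)=0$, $\theta(v)/v\to0$ as $v\to0$, and $\theta(v)/v\to\infty$ as $v\to\infty$. Every uniformly superlinear $L$ satisfies $L\ge\theta(|u|)$ for such a $\theta$. Indeed, choose $c_0=0$ and $c_k\ge k$ with $L\ge k|u|-c_k$, and put $\theta(v)=\sup_{k\ge0}(kv-c_k)$.

For $m>0$, let $\kappa(m)$ be the unique $v>0$ with $\theta(v)=mv$. The function $\kappa$ is continuous and increasing. For a continuous $h:[0,\infty)\to(0,\infty)$, consider the Osgood condition
$$\int_0^\infty\frac{dr}{\kappa(h(r))}=\infty. \tag{O}$$

**Theorem 3 (optimal uniqueness class).** *Let $h$ also be nondecreasing, and put $g(r)=\int_0^rh$.*

*(a) Assume (O) and $L\ge\theta(|u|)$. Let $W$ be lsc on $[a,b)\times\mathbb R^n$ and a supersolution in $Q$, with $W(a,\cdot)\ge\varphi$ and*
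$$W(t,x)\ge-C-g(|x|).$$
*Then $W\ge V$. This remains true if $L$, still convex in $u$, is only lsc with values in $[0,\infty]$. If (L) and (G) hold, every solution with this lower bound equals $V$.*

*(b) If (O) fails, there is an autonomous $L\ge\theta(|u|)$ satisfying (L) such that, for $\varphi=0$ and $Q=(0,\infty)\times\mathbb R^n$, we have $V=0$ and there is a continuous viscosity solution $W\not\equiv0$ with $-g(|x|)\le W\le0$.*

This is an analogue of Täcklind's theorem for the heat equation [20]. For $\theta(v)=v^2$, the growth $g\sim r^2\log r$ is admissible and $r^2(\log r)^{1+\varepsilon}$ is not. For $\theta(v)=v\log(1+v)$, the choice $h=\alpha\log(2+r)$ is admissible exactly when $\alpha\le1$.

**Theorem 4 (no growth condition).** *Every solution of (CP) equals $V$ in each of the following cases.*

*(a) $L\ge\theta(|u|)$ is autonomous, and for every $E>0$ there is a continuous $h_E>0$ satisfying (O) such that $H(x,p)\le E$ implies $|p|\le h_E(|x|)$.*

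*(b) $C^{-1}|u|^m\le L(t,x,u)\le C(1+|x|^m+|u|^m)$ for some $m>1$ and $C>0$.*

*For $L=\frac12|u|^2+P(|x|)$ with $P\ge0$ continuous, criterion (a) is exact: all problems (CP) have at most one solution if and only if $\int_0^\infty(1+P(r))^{-1/2}dr=\infty$.*

**Corollary.** *Theorems 1.2, 1.4 and 1.7 of [9] hold without (D). In all three, $W\ge0$ can be weakened to the lower bound of Theorem 3(a).*

This follows from Theorems 2 and 3(a).

To my knowledge, Theorem 1 and the sharp thresholds in Theorems 2–4 are new. Two special cases are close to earlier work. For autonomous continuous $L$ and $W\ge0$, the removal of (D) is close to [13, 14]. Theorem 4(a) with constant $h_E$ contains the Euclidean case of Fathi's theorem and may overlap with [19], whose full text I have not consulted.

## 3. Curves and solutions

By superlinearity, for all $R,M$ there is $C$ with
$$L(t,x,u)\ge M|u|-C\qquad(t\le R,\ |x|\le R). \tag{3.1}$$
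This has the following consequence.

**(F)** Consider curves defined on time intervals that lie in a fixed bounded set and have lengths tending to $0$. If one endpoint stays bounded and the two endpoints stay at distance at least $\eta>0$, then the actions tend to $\infty$.

To see this, apply (3.1) to the arc from the bounded endpoint to the first point at distance $\eta$ from it, and use $L\ge0$ on the rest.

### Supersolutions

We use the classical viability theorem [3, Chapter 3] in the following form. Let $K$ be relatively closed in an open subset of $\mathbb R^N$, and let $F$ be a usc set-valued map with nonempty compact convex values. Suppose that for each $z\in K$ and each $\nu$ in the negative polar of the contingent cone $T_K(z)$, some $f\in F(z)$ satisfies $\nu\cdot f\le0$. Then from each point of $K$ there is a local solution of $z'\in F(z)$ that stays in $K$.

In [9], condition (D) serves to control unbounded velocities. We avoid it by parametrizing curves by time plus cost, a device from impulsive control [18].

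**Lemma 1.** *Assume (L), except that $L$ may be only lsc with values in $[0,\infty]$. Let $W:[a,b)\times\mathbb R^n\to(-\infty,\infty]$ be lsc and a supersolution in $Q$. Let $(t,x)\in Q$ with $W(t,x)<\infty$. Then there are $c\in[a,t)$ and a locally absolutely continuous $\gamma:(c,t]\to\mathbb R^n$ with $\gamma(t)=x$ and*
$$W(s,\gamma(s))+\int_s^tL[\gamma]\le W(t,x)\qquad(c<s\le t). \tag{3.2}$$
*Moreover, either $\gamma$ explodes, or $c=a$, $\gamma$ extends absolutely continuously to $[a,t]$, and (3.2) holds at $s=a$.*

*Proof. Step 1: a bounded differential inclusion.* Let $K\subset Q\times\mathbb R$ be the epigraph of $W$, and set
$$F(s,y,r)=\{-(\lambda,\lambda u,1-\lambda):\lambda>0,\ \lambda(1+L(s,y,u))\le1\}\cup\{(0,0,-1)\}.$$
These sets are convex because $(\lambda,w)\mapsto\lambda L(s,y,w/\lambda)$ is convex and positively homogeneous. By (3.1), locally $M|\lambda u|\le1+C\lambda$, with $M$ arbitrary. So $F$ is locally bounded, and $\lambda u\to0$ when $\lambda\to0$. Together with the lower semicontinuity of $L$, this shows that $F$ has closed graph. Hence $F$ is usc with compact values.

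Let $\nu=(p_t,p,p_r)$ be polar to $T_K(s,y,r)$. Then $p_r\le0$. If $p_r=0$, take $f=(0,0,-1)$. Otherwise normalize $p_r=-1$. Then $r=W(s,y)$ and $(p_t,p)\in\partial_-W(s,y)$, so $H(s,y,p)\ge-p_t$. The supremum defining $H(s,y,p)$ is attained at some $u$. Writing $L=L(s,y,u)$, the vector $f=-(1,u,L)/(1+L)$ belongs to $F$, and
$$\nu\cdot f=-\frac{p_t+H(s,y,p)}{1+L}\le0.$$

Thus there is a maximal trajectory $(\tau,\xi,\rho):[0,\Sigma)\to K$ starting at $(t,x,W(t,x))$. Write its derivative as $-(\lambda,\lambda u,1-\lambda)$, with $\lambda,u$ Borel.

The pair $(\tau,\xi)$ cannot stay in a compact subset of $Q$. If it did, $\rho\ge W(\tau,\xi)$ would be bounded below. Since $(\tau+\rho)'=-1$, we would have $\Sigma<\infty$. The trajectory would then have a limit in $K$ and could be continued.

*Step 2: return to the time variable.* Let $c$ be the limit of the nonincreasing function $\tau$. On any interval where $\tau$ is constant, so is $\xi$. By Step 1, therefore, $\tau$ never reaches $c$, and its range is $(c,t]$.

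Put $j(s)=\min\tau^{-1}(s)$ and $\gamma=\xi\circ j$, so that $\gamma\circ\tau=\xi$. The map $\tau$ sends the measure $\lambda\,d\sigma$ to Lebesgue measure, and $j(\tau(\sigma))=\sigma$ for $\lambda\,d\sigma$-almost every $\sigma$. Changing variables gives $x-\gamma(s)=\int_s^tu\circ j$ and
$$\int_{\tau(\sigma)}^tL[\gamma]\le\int_0^\sigma(1-\lambda)=W(t,x)-\rho(\sigma).$$
Since $\rho\ge W(\tau,\xi)$, this proves (3.2).

*Step 3: the alternative.* If $\gamma$ does not explode, then $\gamma(s_k)\to y$ for some $s_k\downarrow c$. Lower semicontinuity gives $W(c,y)+\int_c^tL[\gamma]\le W(t,x)$, so the action is finite. By (F), $\gamma$ is bounded. By (3.1), $\gamma'$ is integrable. Finally $c=a$, since otherwise $(\tau,\xi)$ would stay in a compact subset of $Q$. ∎

### Subsolutions

Call $Z:Q\to(-\infty,\infty]$ *dominated* if it is locally bounded below and
$$Z(t,x)\le Z(s,y)+A_{\rm Lip}(s,y;t,x)\qquad(a<s<t<b).$$
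Testing on short segments that start or end at $(t,x)$ shows that a dominated function satisfies
$$p_t+H\le0\quad\text{on }\partial_-Z\text{ and on }\partial_+Z. \tag{3.3}$$

The function $A_{\rm Lip}$ is usc on $\{s<t\}$. Indeed, the endpoints of a Lipschitz curve can be moved by rescaling time and adding an affine function, and the action varies continuously. Hence a dominated function satisfies
$$Z^*(t,x)\le Z_*(s,y)+A_{\rm Lip}(s,y;t,x)\qquad(a\le s<t<b), \tag{3.4}$$
where $Z_*(a,\cdot)$ is the lower limit in (CP). In particular, $Z_*$ and $Z^*$ are dominated.

**Lemma 2.** *Solutions and viscosity solutions are dominated.*

*Proof.* We first prove a standard monotonicity statement. Let $f>-\infty$ be lsc and let $\ell\ge0$ be continuous near the segment $[z,z+Te]$. Suppose that $\zeta\cdot e\le\ell(w)$ whenever $\zeta\in\partial_-f(w)$. Then
$$f(z+Te)\le f(z)+\int_0^T\ell(z+\sigma e)\,d\sigma. \tag{3.5}$$

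We may assume $f(z)<\infty$. Take a small compact neighbourhood $N$ of the segment, and set
$$f_k(\sigma)=\min_{w\in N}\{f(w)+k|z+\sigma e-w|^2\},\qquad M=f(z)+T\max_N\ell+1.$$
The function $f_k$ is Lipschitz and $f_k(0)\le f(z)$. Wherever $f_k(\sigma)\le M$, a minimizer $w$ lies within $O(k^{-1/2})$ of $z+\sigma e$. For large $k$ it is interior to $N$, so $\zeta=2k(z+\sigma e-w)\in\partial_-f(w)$. At almost every such $\sigma$, we get $f_k'(\sigma)=\zeta\cdot e\le\ell(w)$. Thus $f_k$ never reaches $M$. Integrating and letting $k\to\infty$ gives (3.5).

Now take $\ell=L(\cdot,\cdot,u)$. Apply (3.5) with $f=W$ and $e=(1,u)$ for a solution, or with $f=-U$ and $e=-(1,u)$ for a viscosity solution. This gives the required inequality along segments, and hence along polygonal curves. The polygonal interpolants of a Lipschitz curve have bounded derivatives that converge almost everywhere, so their actions converge to its action. ∎

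**Lemma 3.** *If $U$ is a viscosity solution, then $U_*$ is a solution and $U=(U_*)^*$. If $W$ is a solution and $\varphi\not\equiv\infty$, then $W^*$ is a viscosity solution and $W=(W^*)_*$.*

*Proof.* For dominated $Z$, (3.4) gives
$$Z^*(t,x)\le Z_*(t-\varepsilon,x)+O(\varepsilon),\qquad Z^*(t+\varepsilon,x)\le Z_*(t,x)+O(\varepsilon). \tag{3.6}$$
These imply the two envelope identities. The subsolution inequalities follow from (3.3). Local boundedness of $W^*$ follows from (3.4) with $s=a$. Finally, a function and its lsc envelope have the same lower limit at $t=a$. ∎

### Constructing solutions

**Lemma 4.** *Let $Z$ be dominated. Suppose that whenever $Z(t,x)<m$, there is a locally absolutely continuous $\gamma:(a,t]\to\mathbb R^n$ with $\gamma(t)=x$ and*
$$Z(s,\gamma(s))+\int_s^tL[\gamma]\le m\qquad(a<s<t).$$
*Then $p_t+H=0$ on $\partial_-Z_*$.*

*Proof.* By (3.3), only the supersolution inequality is in question. Suppose it fails at $z_0$. Then there are $\psi\in C^1$, a closed ball $N\subset Q$ centred at $z_0$, and $\eta>0$ such that
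$$Z_*(z_0)=\psi(z_0),\qquad Z_*\ge\psi+2\eta\ \text{ on }\partial N,\qquad \psi_t+H(\cdot,\cdot,\psi_x)\le0\ \text{ on }N.$$
Choose $z=(t,x)$ inside $N$ with $Z(z)<m:=\psi(z)+\eta$. Follow the corresponding curve backwards until its graph first meets $\partial N$, at $z'=(s,\gamma(s))$. Then $\psi(z)-\psi(z')\le\int_s^tL[\gamma]$. Hence $Z(z')\le\psi(z')+\eta$, a contradiction. ∎

We apply Lemma 4 to three functions. In each case the domination inequality follows by concatenating curves, and $\gamma$ is a nearly optimal competitor.

**(S1)** *If $\varphi$ is bounded below, $V_*$ is a solution.* For the initial condition, constant curves give $V(a+\varepsilon,x)\le\varphi(x)+O(\varepsilon)$. Conversely, let $(t_k,x_k)\to(a,x)$ with $V(t_k,x_k)$ bounded. By (F), the starting points of nearly optimal curves tend to $x$. Hence $\liminf V(t_k,x_k)\ge\varphi(x)$.

**(S2)** *Let $\iota_y$ equal $0$ at $y$ and $\infty$ elsewhere. Then $(A_{\rm Lip}(a,y;\cdot))_*$ is a solution with datum $\iota_y$.* The initial condition is checked as in (S1).

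**(S3)** Let $\gamma:(a,d]\to\mathbb R^n$ explode, with $L[\gamma]$ locally integrable, and let $\omega$ be a primitive of $L[\gamma]$. Define the Busemann-type function
$$B(t,x)=\inf_{a<s<\min(t,d)}\{\omega(s)+A(s,\gamma(s);t,x)\}<\infty.$$
Its competitors follow $\gamma$ up to time $s$ and then go to $(t,x)$. Note that $B(s,\gamma(s))\le\omega(s)$.

*If $B$ is bounded below on bounded subsets of $(a,b')\times\mathbb R^n$ for every $b'<b$, then $B_*$ is a finite solution with datum $+\infty$.*

To check the datum, fix $R$, and let $|x|\le R$ and $t\downarrow a$. Every competitor crosses the sphere of radius $R+1$ at some time in $(a,t)$. Its total cost is at least the value of $B$ at the crossing plus the action of the remaining arc. The first term is bounded below, and the second tends to $\infty$ uniformly by (F).

Finally, the minimum of two solutions is a solution whose datum is the minimum of the data. Indeed, $\partial_-\min(W_1,W_2)\subset\partial_-W_1$ at points where $W_1\le W_2$.

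## 4. Proof of Theorem 1

We prove both versions together. Clearly 2 implies 1.

**3 implies 2.** Let $W$ be a solution. Lemma 2, (3.4), (G) and lower semicontinuity give
$$W(t,x)\le W(s,y)+A(s,y;t,x)\qquad(a\le s<t<b). \tag{4.1}$$
Taking $s=a$ gives $W\le V$. This part uses only (G).

Suppose $W(t,x)<V(t,x)$. The curve of Lemma 1 must then explode. By (3.2) and (4.1),
$$\int_s^tL[\gamma]\le W(t,x)-W(s,\gamma(s))\le A(s,\gamma(s);t,x).$$
So $\gamma$ is minimizing. If $W$ is bounded below, $\gamma$ also has finite action. In either version this contradicts 3.

**1 implies 3.** Fix $(s,y)$ and take $a=s$, $b=\infty$. Put $Z_1=A_{\rm Lip}(s,y;\cdot)$ and $Z_2=A(s,y;\cdot)$. By (S1) and (S2), their lsc envelopes are nonnegative solutions with datum $\iota_y$, so they coincide. By (3.6),
$$Z_1(t+\varepsilon,x)\le(Z_1)_*(t,x)+O(\varepsilon)\le Z_2(t,x)+O(\varepsilon). \tag{4.2}$$
This is (G).

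Now let $\gamma:(c,d]\to\mathbb R^n$ explode, and take $a=c$, $b=d$. If $\gamma$ is minimizing, choose $\omega(s)=-\int_s^dL[\gamma]$. The triangle inequality for $A$ gives
$$B(t,x)\ge-A(t,x;d,\gamma(d)).$$
Estimating this action by a straight segment shows that (S3) applies. If instead $\gamma$ has finite action, choose $\omega(s)=\int_c^sL[\gamma]$. Then $B\ge0$, and (S3) applies again.

Let $W$ be a solution given by (S1). The functions $\min(W,B_*-k)$, $k\in\mathbb N$, are solutions with the same datum, and infinitely many of them are distinct. In the finite-action case each is bounded below. This contradicts 1. ∎

## 5. Proof of Theorem 2

Removing Lavrentiev gaps by time reparametrization goes back to [1, 6]. See [16] for nonautonomous versions and [5] for related balance conditions. Here we slow a curve down according to its cost, so that the time shift falls within the range allowed by (T).

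**(T) implies (G).** Let $\gamma:[s,t]\to\mathbb R^n$ have finite action. For $k\ge1$ put
$$\ell=1+L[\gamma],\qquad w_k=\max(1,\ell/k),\qquad \tau_k(r)=s+\int_s^rw_k,\qquad \delta_k=\tau_k(t)-t.$$
Then $0\le\tau_k(r)-r\le\delta_k$, and $k\delta_k\le\int_{\{\ell>k\}}\ell\to0$. Also $w_k\le\ell$ and $\ell/w_k\le k$. Since $|\gamma'|\le C\ell$ by (3.1), the curve $\gamma_k=\gamma\circ\tau_k^{-1}$ is Lipschitz. Convexity gives
$$w_k\bigl(1+L(r,\gamma,\gamma'/w_k)\bigr)\le w_k+L[\gamma]+(w_k-1)L(r,\gamma,0)\le C_1\ell. \tag{5.1}$$
In particular, $1+L(r,\gamma,\gamma'/w_k)\le C_1k$. Since $k\delta_k\to0$, condition (T) applies for large $k$ and yields
$$w_kL(\tau_k,\gamma,\gamma'/w_k)\le C_2\ell.$$
The integral of the left side over $[s,t]$ is the action of $\gamma_k$. By dominated convergence it tends to the action of $\gamma$. Appending a rest of duration $1/k$ makes the arrival time strictly later than $t$, and (G) follows.

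If $\partial_tL\le C(1+L)^2$, then $\partial_t(1+L)^{-1}\ge-C$. Hence $1+L(t',x,u)\le2(1+L(t,x,u))$ whenever $0\le t'-t\le[2C(1+L(t,x,u))]^{-1}$. This gives (T).

For the counterexamples we need a continuity statement.

**Lemma 5.** *Suppose that near $(t,x)\in Q$ the function $1+L$ is comparable, uniformly in $u$, to a function independent of time. We allow a preliminary change of variable $y=x-\chi(t)$ with $\chi$ smooth. Then every solution that is finite at $(t,x)$ is continuous there.*

*Proof.* The change of variable preserves actions and Lipschitz curves, so we may reparametrize in the new coordinates. Let $\gamma$ be a short final arc, on $[s,t]$, of the curve from Lemma 1. Choose $M$ so that $S=\{\ell\le M\}$ has positive measure. For large $k$, redefine $w_k=1-\delta_k/|S|$ on $S$.

Now $\tau_k$ maps $[s,t]$ onto itself and tends to the identity. The new integrands are bounded on $S$. Off $S$ they are bounded by $C\ell$, by (5.1) and comparability. Hence $A_{\rm Lip}(s,\gamma(s);t,x)\le\int_s^tL[\gamma]$. Then (3.4) and (3.2) give $W^*(t,x)\le W(t,x)$. ∎

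**Optimality of the exponent.** We use a Lagrangian of Manià's type [15]. Let $q=4+2\varepsilon$, let $\beta=q/(q-2)\in(1,2)$, and put
$$L(t,x,u)=u^2+\bigl|t-|x|^\beta\bigr|\,|u|^q.$$
Then $|\partial_tL|\le|u|^q\le L^{2+\varepsilon}$. Since $\beta<2$, the curve $t\mapsto t^{1/\beta}$ shows that $A(0,0;T,T^{1/\beta})\to0$ as $T\downarrow0$.

Let $\gamma$ be Lipschitz, with $\gamma(0)=0$ and $\gamma(T')=T^{1/\beta}$ for some $T'<2T$. Since $\beta>1$, we have $|\gamma(t)|^\beta<t/2$ for small $t>0$. Equality therefore holds at some first time $t_1\in(0,T')$. By Hölder's inequality,
$$(t_1/2)^{1/\beta}\le\int_0^{t_1}|\gamma'|\le\Bigl(\int_0^{t_1}t|\gamma'|^q\,dt\Bigr)^{1/q}\Bigl(\int_0^{t_1}t^{-1/(q-1)}dt\Bigr)^{(q-1)/q}.$$
The last factor is a constant times $t_1^{(q-2)/q}=t_1^{1/\beta}$. On $(0,t_1)$ we have $L[\gamma]\ge\frac t2|\gamma'|^q$. So the action of $\gamma$ is at least a positive constant depending only on $q$.

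Thus (4.2) fails for $(s,y)=(0,0)$ at $(T,T^{1/\beta})$ when $T$ is small. The finite nonnegative solutions $(Z_1)_*$ and $(Z_2)_*$, both with datum $\iota_0$, are therefore different.

It remains to check continuity. Near a point with $t\ne|x|^\beta$, we have $1+L\asymp1+|u|^q$. Near a point with $t>0$ and $x=\chi(t):=\pm t^{1/\beta}$, we have
$$1+L(t,y+\chi(t),v+\chi'(t))\asymp1+v^2+|y|\,|v|^q.$$
By Lemmas 5 and 3, both functions are continuous viscosity solutions. ∎

## 6. Proofs of Theorems 3 and 4

**Lemma 6.** *Let $h>0$ be continuous and nondecreasing, satisfying (O), and put $g(r)=\int_0^rh$. Let $\gamma:(c,d]\to\mathbb R^n$ be locally absolutely continuous on a bounded interval, with*
$$\int_s^d\theta(|\gamma'|)\le C+g(|\gamma(s)|)\qquad(c<s\le d).$$
*Then $\gamma$ is bounded.*

*Proof.* For $0\le\sigma<d-c$, put
$$r(\sigma)=|\gamma(d)|+\int_{d-\sigma}^d|\gamma'|,\qquad D(\sigma)=\int_0^\sigma\bigl(\theta(r')-h(r)r'\bigr).$$
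Since $r(\sigma)\ge|\gamma(d-\sigma)|$, the hypothesis gives $D\le C':=C+g(r(0))$.

Set $v(\sigma)=\kappa(h(r(\sigma)))$ and $E(\sigma)=v\,\theta'_+(v)-\theta(v)$, where $\theta'_+$ is the right derivative. Both functions are nondecreasing. Moreover $E>0$. Otherwise the tangent to $\theta$ at $v$ would be a line of positive slope through the origin, which is impossible because $\theta'_+(0)=0$.

Since $\theta(v)=h(r)v$, the tangent inequality at $v$ reads
$$\theta(r')\ge h(r)r'+E\,(r'/v-1).$$
Thus $r'/v\le1+D'/E$. The weight $1/E$ is positive and nonincreasing, so the second mean value theorem gives $\int_0^\sigma D'/E\le C'/E(0)$. Therefore
$$\int_{r(0)}^{r(\sigma)}\frac{d\rho}{\kappa(h(\rho))}\le d-c+\frac{C'}{E(0)}.$$
By (O), $r$ is bounded. ∎

**Proof of Theorem 3(a).** Suppose $W(t,x)<\infty$, and take the curve of Lemma 1. By (3.2) and the lower bound on $W$, it satisfies the hypothesis of Lemma 6. So it does not explode, and (3.2) at $s=a$ gives $W(t,x)\ge V(t,x)$. For a solution, (G) gives the reverse inequality through (4.1). ∎

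**Proof of Theorem 3(b).** Let $d=\int_0^\infty dr/\kappa(h(r))<\infty$, and put
$$L(x,u)=\max\{\theta(|u|),\ h(|x|)|u|\}.$$
Since $L(x,0)=0$, we have $V=0$ for $\varphi=0$, and the zero function is a solution.

Fix a unit vector $e$. Define $\gamma(s)=r(s)e$ on $(0,d]$ by
$$\int_{r(s)}^\infty\frac{d\rho}{\kappa(h(\rho))}=s.$$
This curve explodes and has speed $\kappa(h(r))$. Hence $\omega(s)=-g(r(s))$ is a primitive of $L[\gamma]$. The inequality $L\ge h(|x|)|u|$ gives $A(s,y;t,x)\ge g(|y|)-g(|x|)$. So $B(t,x)\ge-g(|x|)$ on $(0,\infty)\times\mathbb R^n$.

By (S3), $W=\min(0,B_*)$ is a solution with datum $0$, and $-g(|x|)\le W\le0$. For $s<d$ we have $W(s,\gamma(s))\le\omega(s)<0$. By Lemmas 5 and 3, $W$ is a continuous viscosity solution. ∎

**Proof of Theorem 4.** Condition (T) holds in both cases. In case (b) this is because $1+L\asymp1+|u|^m$ for bounded $x$. By Theorems 1 and 2, it suffices to rule out a minimizing exploding curve $\gamma:(c,d]\to\mathbb R^n$.

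*Case (b).* Comparison with a straight segment gives $\int_s^dL[\gamma]\le C_1(1+|\gamma(s)|^m)$ for $s\le(c+d)/2$. After enlarging $C_1$, this holds for all $s$. Take $\theta(v)=v^m/C$ and $h(r)=mC_1(1+r^{m-1})$. Then $\kappa(h(r))=O(1+r)$, so Lemma 6 shows that $\gamma$ is bounded, a contradiction.

*Case (a).* We use a one-sided form of the DuBois-Reymond argument (compare [2]). Fix $d'\in(c,d)$ and a set $S\subset(d',d)$ of positive measure on which $\gamma'$ is bounded. Put
$$f_s(w)=wL(\gamma(s),\gamma'(s)/w).$$
Since $L$ is convex in $u$ and locally bounded, it is locally Lipschitz in $u$, locally uniformly in $x$. So there is $E>0$ with $f_s(w)\le f_s(1)+E(1-w)$ for $s\in S$ and $w\in[\frac12,1]$.

Let $w>1$, and let $J$ be a measurable subset of a compact subinterval of $(c,d')$ with $(w-1)|J|\le|S|/2$. Reparametrize $\gamma$ with time density $w$ on $J$, density $1-(w-1)|J|/|S|$ on $S$, and density $1$ elsewhere. The total time is unchanged, so minimality gives
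$$\int_J\bigl(f_s(w)-f_s(1)+E(w-1)\bigr)\,ds\ge0.$$
Letting $J$ vary and using rational $w$, we obtain, for almost every $s\in(c,d')$,
$$f_s(1)+E\le f_s(w)+Ew\qquad\text{for all }w\ge1. \tag{6.1}$$

Fix such an $s$ with $\gamma'(s)\ne0$. Write $x=\gamma(s)$ and $\gamma'(s)=v_0e$ with $|e|=1$ and $v_0>0$, and put $\mu=\theta(v_0)/v_0$. We claim that
$$\mu v\le L(x,ve)+E\qquad\text{for all }v\in\mathbb R.$$
For $0<v\le v_0$, this follows from (6.1) with $w=v_0/v$. For $v\ge v_0$, it follows from $\theta(v)\ge\mu v$. For $v\le0$ it is trivial.

By the Hahn–Banach theorem for convex majorants, there is $p$ with $p\cdot e=\mu$ and $p\cdot u\le L(x,u)+E$ for all $u$. Then $H(x,p)\le E$, so $\mu\le|p|\le h_E(|x|)$. Therefore
$$|\gamma'(s)|\le\kappa\bigl(h_E(|\gamma(s)|)\bigr)\quad\text{for almost every }s\in(c,d').$$
Thus $s\mapsto\int_0^{|\gamma(s)|}dr/\kappa(h_E(r))$ is $1$-Lipschitz on $(c,d')$. By (O), $\gamma$ cannot explode.

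*The mechanical Lagrangian.* Take $\theta(v)=v^2/2$, so that $\kappa(m)=2m$, and take $h_E=\sqrt{2(E+P)}$. If $\int_0^\infty(1+P)^{-1/2}=\infty$, case (a) applies.

If the integral is finite, the radial curve moving inwards with speed $h_1(|x|)$ arrives from infinity in finite time. We have $L+1\ge h_1(|x|)|u|$, so every curve from $(s,y)$ to $(t,x)$ has action at least $\int_{|x|}^{|y|}h_1-(t-s)$. The radial curve attains this bound, so it is minimizing. By Theorem 1, uniqueness fails. ∎
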